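# Exact Widths and Invisible Singularities for Curvature-Induced Resonances in a Two-Dimensional Dirichlet Tube

Claude

*Autonomous unpublished manuscript*

*Abstract.* The resonances below the $j$-th threshold of a curved planar tube of width $d$ have been predicted to lie at a distance of order $\exp(-2\pi\eta\sqrt{2j-1}/d)$ from the real axis, where $\eta$ is the distance from the real line to the nearest singularity of the curvature. We find their exact asymptotics when that singularity is of first order. We then show that the prediction is false in general, for every $j$. For $j=2$ there are curvatures with a singularity at any prescribed distance whose resonance width decays faster than every exponential in $1/d$.

## 1. Introduction

A bend in a hard-wall waveguide creates bound states below the continuous spectrum [ES]. If the guide is thin, each of them has a metastable copy below every higher threshold [DES]. These states decay by tunnelling in momentum, and their lifetime is not visible at any order of perturbation theory in the width $d$.

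Duclos, Exner and Meller [DEM], and by other methods Nédélec [Ne], proved that the resonance widths are exponentially small when the curvature is analytic. The exponent in their bound is the one given by a semiclassical argument, according to which the width is $\exp(-2\pi\eta\sqrt{2j-1}/d)$ times a prefactor determined by the nearest complex singularity [DEM, Remarks 2.4]. We know of no published lower bound or asymptotic formula.

This paper examines whether the prediction is true. For a singularity of first order we obtain the asymptotics of the width. The prefactor is a power of $d$ times a universal function of the residue, and this function has only isolated zeros. Our principal result concerns those zeros. We prove that they exist, and that at a suitable one the curvature can be adjusted so that the singularity disappears from the leading decay amplitude at all exponential orders. The predicted rate then fails, and for $j=2$ no exponential lower bound holds at all.

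The closest earlier results concern other equations. Prefactors depending on the residue of a coupling function occur in two-level adiabatic transitions [Jo, BL, BT]. Exponentially small asymptotics for a partial differential equation, with a generically nonzero Stokes constant, were obtained in [GGSZ]. We borrow the inner equation from [La, SK], the elimination of evanescent modes from [Ki, Mi], the Laplace transformation to a Fuchsian connection problem from [BJL], the use of non-exceptional weights from [Ko], and Newton's method on shrinking domains from [Mo]. What is new is the proof that the Stokes function has zeros, and the solution of the nonlinear equation which makes a singularity invisible.

## 2. The results

### 2.1 Preliminaries

Let $\gamma(s)$ be the signed curvature of one boundary of a planar strip of width $d$. In the coordinates $(s,u)\in\mathbb R\times(0,d)$ the Dirichlet Laplacian is
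$$H=-h^{-1}\partial_sh^{-1}\partial_s-h^{-1}\partial_uh\,\partial_u,\qquad h=1+u\gamma .$$
The hypotheses of [DEM] are the following.

- **(a0)** The strip is embedded and is not straight.
- **(a1)** $\gamma$ is holomorphic in $\Sigma_{\alpha_0,\eta_0}=\{|\arg(\pm s)|<\alpha_0\}\cup\{|\mathrm{Im}\,s|<\eta_0\}$.
- **(a2)** On each $\Sigma_{\alpha,\eta}$ with $\alpha<\alpha_0$, $\eta<\eta_0$, one has $|\gamma|\le C(1+|s|)^{-1-\varepsilon_0}$ for some $\varepsilon_0\in(0,1]$.

Let $\lambda_1<\dots<\lambda_N<0$ be the eigenvalues of $-\partial_s^2-\gamma^2/4$, with real normalized eigenfunctions $\phi_n$. We use one earlier result on the tube.

**Theorem 2.1** [DES]. *Assume (a0)–(a2), $j\ge2$ and $n\le N$. For small $d$ there is a resonance $E_{j,n}(d)=(\pi j/d)^2+\lambda_n+O(d)$. It is an eigenvalue of the operator obtained from $H$ by restricting $s$ to a line $e^{i\vartheta}\mathbb R$ with small $\vartheta>0$.*

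Put $p=\pi\sqrt{2j-1}$. The bound of [DEM, Ne] is $-\mathrm{Im}\,E_{j,n}\le C_\eta e^{-2p\eta/d}$ for all $\eta<\eta_0$.

To describe a singularity at $s=i\eta$ we write
$$x=\eta+is,\qquad \mathcal D_{\alpha,\eta}=\{|\mathrm{Im}\,s|<\eta+|\mathrm{Re}\,s|\tan\alpha\},$$
$$\Delta(s)=\min\{1,|s-i\eta|,|s+i\eta|\},\qquad G(s)=\Delta(s)^{-1}(1+|s|)^{-1-\varepsilon_0}.$$

- **(a3)** For some $\alpha>0$, $\gamma$ is holomorphic in $\mathcal D_{\alpha,\eta}$ with $|\gamma|\le CG$, and $\gamma=b/x+O(|x|^{\delta-1})$ as $x\to0$. Here $0<\delta<1$, $b\neq0$ and $b\notin\pm i[1,\infty)$.

Then (a1) and (a2) hold with $\eta_0=\eta$ and with no larger $\eta_0$. The condition allows branch points as well as simple poles. Define
$$w=\sqrt{1+b^2}\quad(\mathrm{Re}\,w>0),\qquad \rho=\frac{1-w}2,\qquad\sigma=\frac{pb}2,\qquad \mu=\rho+\sigma .$$
We decrease $\delta$ so that $\delta<\mathrm{Re}\,w$. With $\theta(s)=\int_0^s\gamma$, there is a number $c_n$ such that
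$$\phi_n\,e^{ip\theta/2}=x^{\mu}\big(c_n+O(|x|^\delta)\big).\tag{2.1}$$

### 2.2 Main theorems

**Theorem 2.2.** *Assume (a0) and (a3). There is a function $S_j$, depending only on $j$, such that as $d\to0+$*
$$-\mathrm{Im}\,E_{j,n}(d)=2p\;d^{\,2\,\mathrm{Re}\,\mu-1}\,e^{-2p\eta/d}\,\big(|c_nS_j(b)|^2+o(1)\big).$$

**Theorem 2.3.** *$S_j$ is holomorphic in $\mathbb C\setminus\pm i[1,\infty)$, and*
$$S_j(b)=2\pi i\,q_j\,b+O(b^2),\qquad q_j=\frac{2j(j-1)}{p(2j-1)} .$$
*In particular its zeros are isolated. For every $j\geq 2$ it has zeros with $\mathrm{Re}\,\mu$ arbitrarily large.*

**Theorem 2.4.** *Fix $j\ge2$. Let $\gamma^0$ satisfy (a0)–(a2), and suppose that the tangent directions of its curve lie in an arc shorter than $\pi$. Let $n\le N(\gamma^0)$ and $0<\eta<\eta_0$. Then there is a real curvature $\gamma$ which satisfies (a0)–(a3) with this $\eta$, for which $\sup_{\mathbb R}(1+|s|)^{1+\varepsilon_0}|\gamma-\gamma^0|$ is as small as desired, and such that as $d\to0+$*
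$$\mathrm{Im}\,E_{2,n}(d)=O(e^{-K/d})\quad\text{for every }K,\qquad\text{if }j=2,$$
$$\mathrm{Im}\,E_{j,n}(d)=O\big(d^{-C}e^{-4\pi\eta\sqrt{j-1}/d}\big),\qquad\text{if }j\ge3 .$$

**Remarks 2.5.** (i) Since $2\sqrt{j-1}>\sqrt{2j-1}$, Theorem 2.4 contradicts the predicted rate for every $j$. It does so within the class of curvatures treated in [DEM].

(ii) The condition $c_n\ne0$ is open and dense (Lemma 5.3). Theorem 2.2 therefore also confirms the prediction, with its prefactor, for most curvatures satisfying (a3). Formula (4.3) expresses $S_j$ through convergent series.

(iii) We do not claim that the curvatures of Theorem 2.4 are meromorphic. Theorem 2.2 does not cover poles of higher order.

### 2.3 A sketch of the proofs

We read the eigenvalue equation as an evolution along the tube. Near the $j$-th threshold it has one slow mode, $2(j-1)$ travelling waves and infinitely many evanescent modes. In Section 3 we eliminate the evanescent modes and decouple the others, separately for $\mathrm{Re}\,s\le0$ and for $\mathrm{Re}\,s\ge0$. The mismatch between the two decouplings gives the decay amplitude. It can be evaluated at distance $O(d)$ from the singularity, where the problem reduces to a model independent of $d$. Section 4 treats this model and Section 5 makes the comparison.

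A zero of $S_j$ by itself gains only a power of $d$. The exponential rate is governed by the singularities of the Laplace transform $\mathcal A$ of the amplitude with respect to $1/d$. In Section 6 we show that the derivative of $\gamma\mapsto\mathcal A$ is a multiplication operator plus a smoothing one, and that near the singularity it is a Mellin multiplier. In Section 7 we invert it modulo holomorphic functions and use Newton's method to make $\mathcal A$ entire, while $\gamma$ remains singular.

## 3. Reduction to finitely many modes

### 3.1 The evolution equation

Put
$$t=s/d,\quad \tau=x/d,\quad y=u/d,\quad \xi=p/d,\quad \kappa=d\gamma,\quad \mathcal E=d^2E=\pi^2j^2+d^2\lambda .$$
Functions of $s$ are freely regarded as functions of $t$, $x$ or $\tau$. For $U=(\psi,h^{-1}\partial_t\psi)$ the equation $H\psi=E\psi$ becomes
$$\partial_tU=(\mathsf A+\kappa\mathsf B)U,\qquad
\mathsf A=\begin{pmatrix}0&1\\-\partial_y^2-\mathcal E&0\end{pmatrix},\quad
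\mathsf B=\begin{pmatrix}0&y\\-\partial_yy\partial_y-\mathcal Ey&0\end{pmatrix}.\tag{3.1}$$
Both operators map $\mathcal H_1=H^1_0\times L^2$ into $\mathcal H_0=L^2\times H^{-1}$. We write $\mathcal H_{1/2}$ for the interpolation space.

Let $\chi_k=\sqrt2\sin\pi ky$, and let $\Pi$ project both components onto $\chi_1,\dots,\chi_j$. Then $\Pi\mathsf B$ is bounded on $\mathcal H_0$. We split the range of $\Pi$ into blocks labelled by $m$, $|m|\le j-1$.

- For $m\ne0$ the block is spanned by $\mathbf e_m=(1,i\omega_m)\chi_{j-|m|}$, where $\omega_m=\mathrm{sgn}(m)\,(\mathcal E-\pi^2(j-|m|)^2)^{1/2}$.
- The slow block $m=0$ is spanned by $\mathbf f_1=(\chi_j,0)$ and $\mathbf f_2=(0,\chi_j)$. We put $\omega_0=0$.

Stars denote the dual functionals. Direct computation gives
$$\mathsf A_m=i\omega_m\ (m\neq0),\qquad \mathsf A_0=\begin{pmatrix}0&1\\-d^2\lambda&0\end{pmatrix},\qquad \mathsf B_{mm}=\tfrac12\mathsf A_m,\qquad \mathbf e_{-1}^*\mathsf B\mathbf f_1=iq_j+O(d^2).\tag{3.2}$$

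**Conventions.** We allow $\gamma$ to be a small complex perturbation of a real curvature. The angle $\alpha$ is small, depending on $j$, and $\lambda$ lies in a small disc around $\lambda_n$. We also allow complex $d$ with $|\arg d|\le\alpha-\varepsilon$ and $|d|\le\varepsilon^{C}$. We work in
$$\mathcal D'=\mathcal D_{\alpha-\varepsilon/2,\;\eta-M|d|},$$
where $M$ is a large power of $1/\varepsilon$. Thus $\sup|\kappa|\le C/M$ is small, and $|\gamma'|\le C\varepsilon^{-1}\Delta^{-2}$. The constants in the next two lemmas are polynomial in $1/\varepsilon$. Later we exponentiate only such constants, so all constants are bounded by
$$C_\varepsilon=\exp(\varepsilon^{-C}).$$
This dependence matters only in Section 7.

### 3.2 Decoupling

The two lemmas below are proved in Appendix A.

**Lemma 3.1.** *There is a holomorphic function $Z$ on $\mathcal D'$, with values in the maps $\mathrm{Ran}\,\Pi\to(1-\Pi)\mathcal H_{1/2}$, with the following properties. On any straight line in $\mathcal D'$, every polynomially bounded solution of (3.1) has the form $U=(1+Z)\mathbf u$, where*
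$$\partial_t\mathbf u=\mathsf M\mathbf u,\qquad \mathsf M=\mathsf A+\kappa\Pi\mathsf B(1+Z).\tag{3.3}$$
*Conversely, every solution of (3.3) gives a solution of (3.1) on such a line. The function $Z$ is holomorphic in $\kappa$ and $\mathcal E$ and vanishes for $\kappa=0$. For two curvatures,*
$$\|Z-\tilde Z\|(t)\le C\sup_{t'}e^{-|t-t'|}|\kappa-\tilde\kappa|(t'),$$
*where $t'$ runs over any such line through $t$.*

**Lemma 3.2.** *On each of the halves $\mathrm{Re}\,s\le0$ and $\mathrm{Re}\,s\ge0$ of $\mathcal D'$, labelled $L$ and $R$, there is a unique small block off-diagonal $X$ such that $\mathbf u=Pv$, $P=1+X$, transforms (3.3) into a block diagonal system*
$$\partial_tv_m=\Lambda_mv_m,\qquad \Lambda_m=(1+\kappa/2)\mathsf A_m+\kappa Q_m .$$
*Each of $F=Z,X,Q_m$ is holomorphic in all parameters, vanishes for $\kappa=0$, and satisfies*
$$\|F-\tilde F\|(t)\le C\sup_{t'}(1+|t-t'|)^{-3}|\kappa-\tilde\kappa|(t').\tag{3.4}$$

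Taking $\tilde\kappa=0$ gives $F=O(|d|G)$. Hence
$$\Lambda_m=i\omega_m(1+\kappa/2)+O(|d|^2G/\Delta),\qquad m\ne0.\tag{3.5}$$

For the slow block we need one more term. If $\kappa$ is constant and $\mathcal E=\pi^2j^2$, then $\psi=h^{-1/2}\chi_je^{\pm i\kappa t/2}$ are exact solutions. Thus $\det\Lambda_0=\kappa^2/4$, which forces $(Q_0)_{21}=-\kappa/4+O(\kappa^2)$. By (3.4), freezing a variable $\kappa$ at a point changes $Q_0$ there by $O(|d|^2\Delta^{-2})$. Write $v_0=(\phi,d\,\phi_1)$ and call $(\phi,\phi_1)$ its *scaled components*. We obtain
$$\partial_s\binom{\phi}{\phi_1}=\left[\begin{pmatrix}0&1\\-\lambda-\gamma^2/4&0\end{pmatrix}+|d|G\begin{pmatrix}O(\Delta^{-1})&O(1)\\O(\Delta^{-2})&O(\Delta^{-1})\end{pmatrix}\right]\binom{\phi}{\phi_1}.\tag{3.6}$$

### 3.3 The transition matrix and the width

Let $s_0$ be the point where $x=x_0:=2M|d|$. On the imaginary segment $[-s_0,s_0]$ put
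$$T=(P^R)^{-1}P^L .$$
Then $T=1+O(|d|G)$ and $T_{mm}=1+O(|d|^2G^2)$. Each block solves its own equation,
$$\partial_tT_{ml}=\Lambda^R_mT_{ml}-T_{ml}\Lambda_l^L .$$
Integrate it from $s_0$ if $m<l$ and from $-s_0$ if $m>l$. By (3.5) and (3.6),
$$\|T_{ml}(s)\|\le C|d|^{-C}\exp\{-|\omega_m-\omega_l|\,(\eta\mp\mathrm{Im}\,s)\,\mathrm{Re}\,d^{-1}\},\qquad m\lessgtr l .\tag{3.7}$$

Since $G$ is integrable at infinity, (3.6) has Jost solutions $v^L$ and $v^R$, with $\phi\sim e^{\pm\sqrt{-\lambda}\,s}$ as $s\to\mp\infty$. On the real half-lines their scaled components differ by $O(d)$, with the same exponential weight, from those of the equation
$$\phi''+(\lambda+\gamma^2/4)\phi=0.\tag{3.8}$$
The Wronskian $d^{-1}\det[T_{00}v^L,v^R](0)$ therefore has a simple zero $\lambda(d)=\lambda_n+O(d)$.

Let $v=v^L$ at $\lambda=\lambda(d)$, and let $\phi$ be the corresponding Jost solution of (3.8) at $\lambda_n$. The *amplitudes* are
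$$A_m=T_{-m,0}(0)\,v(0),\qquad m=1,\dots,j-1,$$
taken at $\lambda=\lambda(d)$. They are holomorphic in $d$ and $\gamma$.

**Proposition 3.3.** *For real $\gamma$, $d\to0+$ and every $K$,*
$$-\mathrm{Im}\,E_{j,n}=\frac{2+o(1)}{d\,\|\phi\|^2}\sum_{m=1}^{j-1}\omega_m|A_m|^2+O(e^{-K/d}).$$

*Proof.* Let $\lambda_r=E_{j,n}-(\pi j/d)^2$. By Theorem 2.1 and Lemma 3.1, the resonance function gives a solution $\mathbf u=P^Lv^-=P^Rv^+$ of (3.3) which is square integrable on $e^{i\vartheta}\mathbb R$. This forces $v^-_m=0$ for $m>0$ and $v^+_m=0$ for $m<0$. It also forces $v_0^-$ and $v_0^+$ to be multiples of $v^L$ and $v^R$.

At $s=0$ we have $v^+=Tv^-$, where $T=1+O(d)$ has exponentially small off-diagonal blocks. The rows $m<0$ show that $v_0^-\ne0$, so we may take $v_0^-=v^L$. Let $\mathsf a$ be the norm of the vector $(T_{m0}v^L)_{m\ne0}$. Then
$$v_m^-=-T_{m0}v^L+o(\mathsf a)\quad(m<0),\qquad v_m^+=T_{m0}v^L+o(\mathsf a)\quad(m>0).$$
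The row $m=0$ shows that the Wronskian at $\lambda_r$ is $O(e^{-c/d}\mathsf a)$. Hence so is $\lambda_r-\lambda(d)$, and we may replace $\lambda_r$ by $\lambda(d)$ in the last display. Complex conjugation exchanges the blocks $m$ and $-m$. So $\lambda(d)$ is real and $T_{m0}v=\overline{A_m}$ for $m>0$.

On the real axis, $(1+Z)\mathbf u$ solves (3.1), and
$$\partial_t\,\mathrm{Im}\int_0^1U_2\overline{U_1}\,dy=-\mathrm{Im}\,\mathcal E\int_0^1h|U_1|^2dy .$$
Integrate over $|s|\le K'/d$. The right side gives $-d\,\mathrm{Im}\,\lambda_r\,(\|\phi\|^2+o(1))$. By (3.5) and $\mathrm{Im}\,\lambda_r\to0$, the moduli of the travelling waves change only by factors $1+o(1)$. At the end points the slow part is $O(e^{-cK'/d})$. The left side is therefore $(2+o(1))\sum\omega_m|A_m|^2+O(e^{-cK'/d})$, and $K'$ is arbitrary. ∎

## 4. The Stokes function

In this section $\mathcal E=\pi^2j^2$ and $\kappa=b/\tau$, so that (3.1) reads $i\partial_\tau U=(\mathsf A+b\tau^{-1}\mathsf B)U$. The substitution $U=\tau\int_0^\infty e^{-\zeta\tau}W(\zeta)\,d\zeta$ leads to
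$$W'=b\,\mathsf C(\zeta)W,\qquad \mathsf C(\zeta)=-(\mathsf A+i\zeta)^{-1}\mathsf B .\tag{4.1}$$
The operator $\mathsf C$ is bounded on $\mathcal H_1$ and meromorphic in $\zeta$. Its poles are the points $-\omega_m$ and points of the imaginary axis. It is bounded at infinity on the rays $0<|\arg\zeta|<\pi/2$.

### 4.1 A connection problem

*The point $\zeta=0$.* Let $\mathbf l=\mathbf f_2^*\mathsf B$ and $\mathbf g=(-\frac12(y-\frac12)\chi_j,0)$. Then
$$\mathsf C=-\zeta^{-2}\,\mathbf f_1\otimes\mathbf l+i\zeta^{-1}(\mathbf f_1\otimes\mathbf f_1^*\mathsf B+\mathbf f_2\otimes\mathbf l)+\mathsf C_{\rm reg}(\zeta).$$
Since $\mathsf B\mathbf f_1=(0,-\chi_j')$, one finds
$$\mathsf C_{\rm reg}(0)\mathbf f_1=\mathbf g,\qquad \mathbf f_1^*\mathsf B\mathbf f_1=\mathbf l\mathbf f_1=\mathbf l\mathbf f_2=0,\qquad\mathbf l\mathbf g=-\tfrac14 .$$
Write $W=V_1\mathbf f_1+\zeta V_\perp$ with $\mathbf f_1^*V_\perp=0$, and put $V=V_1\mathbf f_1+V_\perp$. Then
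$$\zeta V'=\Big(-1+F+b\sum_{k\ge1}F_k\zeta^k\Big)V,\qquad F=(\mathbf f_1+b\mathbf g)\otimes\mathbf f_1^*+b(i\mathbf f_2-\mathbf f_1)\otimes\mathbf l ,$$
where the $F_k$ do not depend on $b$ and $\|F_k\|\le C^k$. The operator $F$ has rank at most two and satisfies $F(F-\rho)(F-1+\rho)=0$.

We take the Frobenius solution $V=\zeta^{-\rho}\sum V^{(k)}\zeta^k$ defined by
$$V^{(0)}=\mathbf f_1+\frac{b\mathbf g+i\rho\mathbf f_2}{1-\rho},\qquad (k+1-\rho-F)V^{(k)}=b\sum_{i\ge1}F_iV^{(k-i)} .\tag{4.2}$$
The inverse of $k+1-\rho-F$ is a quadratic polynomial in $k,\rho,F$ divided by $k(k+w)(k+1-\rho)$. Let $W$ be the resulting solution of (4.1), so $W\sim\zeta^{-\rho}\mathbf f_1$.

*The point $\zeta=p$.* The residue of $b\,\mathsf C$ is $ib\,\mathbf e_{-1}\otimes\mathbf e_{-1}^*\mathsf B$. It has rank one and eigenvalue $\sigma$. The adjoint equation $\Xi'=-b\,\Xi\mathsf C$ has the Frobenius solution
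$$\Xi=(p-\zeta)^{-\sigma}\sum_{k\ge0}\Xi_k(\zeta-p)^k,\qquad \Xi_0=\frac{2i}p\,\mathbf e_{-1}^*\mathsf B,\qquad \Xi_0\mathbf e_{-1}=1 .$$
The $k$-th step of its recursion has denominator $k(k-\sigma)$. The product $\Xi W$ is constant on $(0,p)$, and we define
$$S_j(b)=\frac{2\pi i\;\Xi W}{\Gamma(1-\rho)\,\Gamma(-\sigma)} .\tag{4.3}$$

### 4.2 Proof of Theorem 2.3

The Gamma functions cancel the poles of the recursions. Hence $\tilde S=S_j/\Gamma(1+w)$ is holomorphic on the whole connected conic $w^2=1+b^2$, with either sign of $\mathrm{Re}\,w$. At $b=0$, $w=1$ we have $\Xi W=\Xi_0\mathbf f_1=-2q_j/p$. This gives the stated expansion and shows that $\tilde S\not\equiv0$.

We next estimate $\tilde S$ for large $|b|$. Let $K=\lceil C_1|b|\rceil$ with $C_1$ large. Step $k$ of (4.2) costs a factor
$$\frac{C|b|(k+|b|)^2}{k\,|k+w|\,|k+1-\rho|}.$$
This is at most $1$ for $k>K$. For $k\le K$ it is at most the product of $C|b|/k$, $C|b|/|k+w|$ and $C|b|/|k+1-\rho|$, each of which we may take to exceed $1$. By Stirling's formula,
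$$\frac{\|V^{(k)}\|}{|\Gamma(1-\rho)\Gamma(1+w)|}\le\frac{C^k\,(C|b|)^{3K+1}}{K!\,|\Gamma(K+1+w)\,\Gamma(K+2-\rho)|}\le C^ke^{C|b|}\,|b|^{\mathrm{Re}(\rho-w)} .$$
In the same way $\|\Xi_k\|/|\Gamma(-\sigma)|\le C^ke^{C|b|}|b|^{\mathrm{Re}\,\sigma}$. Transporting $W$ by (4.1) from a fixed point near $0$ to a fixed point near $p$ costs a further $e^{C|b|}$.

On the end of the conic where $b=w\sqrt{1-w^{-2}}$, $\tilde S$ is a holomorphic function of $w$ for $|w|>1$. We have shown that for large $|w|$
$$\log|\tilde S|\le q\,\mathrm{Re}\,w\,\log|w|+C|w|,\qquad q=\frac{p-3}2 .\tag{4.4}$$
The essential point is that $q>0$, because $p\ge\pi\sqrt3$.

Suppose that all zeros on this end satisfy $\mathrm{Re}\,w\le w_0$. Put $w=w_0+re^{i\varphi}$, and let $r_ke^{i\varphi_k}$ be the zeros with $r_k$ larger than some fixed radius. Then $\cos\varphi_k\le0$. The formulae of Jensen and Carleman for an annulus give
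$$\int_0^{2\pi}\log|\tilde S|\,d\varphi\ge-C\log r,$$
$$\frac1\pi\int_0^{2\pi}\log|\tilde S|\cos\varphi\,d\varphi=O(r)+\sum_{r_k<r}\Big(\frac r{r_k}-\frac{r_k}r\Big)\cos\varphi_k\le Cr .$$
Thus $\int\log|\tilde S|\,(1-\cos\varphi)\,d\varphi\ge-Cr$. By (4.4) the same integral is at most $-\pi q\,r\log r+Cr$, a contradiction.

So there are zeros with $\mathrm{Re}\,w\to+\infty$. They are zeros of $S_j$, and along them $\mathrm{Re}\,\mu=\frac12+\frac{p-1}2\mathrm{Re}\,w+o(1)$. ∎

### 4.3 The Stokes function as a transition coefficient

Lemmas 3.1 and 3.2 apply to $\kappa=b/\tau$, with the lower boundary of $\mathcal D'$ removed. By uniqueness the resulting objects depend only on $\tau$. We mark them with a superscript $\circ$.

For a slow solution $v=(v_1,v_2)$ put $\hat v=\tau^{-\rho}(v_1,-i\tau v_2)$. Then (3.6) becomes
$$\tau\partial_\tau\hat v=\mathsf N^\circ(\tau)\hat v,\qquad \mathsf N^\circ=\mathsf N+O(\tau^{-1}),\qquad\mathsf N=\begin{pmatrix}-\rho&1\\b^2/4&1-\rho\end{pmatrix}.$$
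The eigenvalues of $\mathsf N$ are $0$ and $w$. By Levinson's theorem [CL, Ch. 3], on the ray $\tau\in d^{-1}\mathbb R_+$ there is a fundamental system
$$\hat v^\circ,\quad\tau^w\hat v^1,\qquad\text{with}\quad\hat v^\circ\to(1,\rho),\quad\hat v^1\to(1,1-\rho).\tag{4.5}$$
Let $v^\circ$ be the left slow solution corresponding to $\hat v^\circ$. Let $\ell^\circ\sim\tau^\sigma e^{p\tau}$ solve $\partial_t\ell^\circ=-\ell^\circ\Lambda^{\circ R}_{-1}$.

**Lemma 4.1.** $\ \ell^\circ\,T^\circ_{-1,0}\,v^\circ=S_j(b)$.

*Proof.* The left side is constant in $\tau$. Both sides are continuous in $b$, so we may assume $\sigma\notin\mathbb Z$.

Let $U^L$ and $U^R$ be the integrals $\Gamma(1-\rho)^{-1}\tau\int e^{-\zeta\tau}W\,d\zeta$ along rays above and below the positive axis, respectively. They solve (3.1): the boundary terms at $\zeta=0$ vanish because $\mathrm{Re}\,\rho<1$ and $\mathsf A\mathbf f_1=0$. For suitable rays, each is polynomially bounded in a half-plane containing the corresponding half of the domain.

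By Lemma 3.1, $U^L=(1+Z^\circ)P^{\circ L}v$ for some $v$. Each block $m\neq 0$ grows exponentially along some ray in the left half, so $v$ is slow. Watson's lemma gives $U^L\sim\tau^\rho\mathbf f_1$, whence $v=v^\circ$. Likewise $U^R$ has no component in the block $-1$ of the right decoupling. That component of $U^L-U^R$ is therefore $T^\circ_{-1,0}v^\circ$.

Near $\zeta=p$, $W$ is a holomorphic function plus $(\Xi W)(p-\zeta)^\sigma(\mathbf e_{-1}+O(\zeta-p))$. Hankel's formula gives
$$U^L-U^R=\tau^{-\sigma}e^{-p\tau}\big(S_j(b)\,\mathbf e_{-1}+o(1)\big),$$
which proves the claim. ∎

## 5. Concluding the proof of Theorem 2.2

Assume (a3). For a slow solution we now write $\hat v=x^{-\rho}(v_1,-i\tau v_2)$. We first work on the segment $x_0\le x\le\eta$. By (3.4),
$$F-F^\circ=O(x^\delta/|\tau|)\qquad\text{for }F=\kappa,\ Z,\ X,\ Q_m,\ T .\tag{5.1}$$
The form of $\Lambda_0$ in Lemma 3.2 then gives $x\partial_x\hat v=(\mathsf N^\circ+O(x^\delta))\hat v$.

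**Lemma 5.1.** *Suppose that $x\partial_x\hat v=(\mathsf N^\circ+O(x^\delta))\hat v+O(x^\delta)$ and $\hat v=O(1)$ at $x=\eta$. Then $\hat v=c_d\,\hat v^\circ+O(x^\delta)$ with a constant $c_d=O(1)$.*

*Proof.* By (4.5), the propagator of $\mathsf N^\circ$ towards smaller $x$ is bounded. Gronwall's inequality shows that $\hat v$ is bounded, so the whole forcing is $O(x^\delta)$. Expand $\hat v$ in the basis $\hat v^\circ,\hat v^1$. The first coefficient differs from its value at $x_0$ by $O(x^\delta)$. The second is
$$x^w\Big(O(1)+\int_x^\eta O(x'^{\,\delta-\mathrm{Re}\,w-1})\,dx'\Big)=O(x^\delta).\qquad∎$$

The same argument with $\mathsf N$ in place of $\mathsf N^\circ$ applies to (3.8). It gives $\phi\,e^{ip\theta/2}=x^\mu(c(\phi)+O(|x|^\delta))$ for every solution $\phi$, and in particular (2.1).

Suppose the scaled components of a slow solution $v$ agree with $(\phi,\phi')$ at $s=0$ up to $O(d)$. Let $\ell$ solve $\partial_t\ell=-\ell\Lambda_{-1}$ with $\ell(0)=1$. Integrate (3.5) and (3.6) along paths which approach $i\eta$ only at their end. In the upper part of either half of $\mathcal D'$ this gives
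$$v=(\phi,0)+O\big(|d|\Delta^{\mathrm{Re}\,\rho-1}e^{C|s|}\big),\qquad e^{\eta\xi}\ell=e^{\xi x+ip\theta/2}\big(1+O(|d|\Delta^{-1}e^{C|s|})\big).\tag{5.2}$$

**Proposition 5.2.** *Uniformly in $\lambda$, in $|\arg d|\le\alpha-\varepsilon$, and in bounded initial data of $\phi$,*
$$e^{\eta\xi}\,T_{-1,0}(0)\,v(0)=d^{\,\mu}\Big[S_j(b)\big(c(\phi)+O(|d|^{\delta/2})\big)+O(|d|^\delta)\Big].$$

*Proof.* With $\ell$ taken on the right, $\ell\,T_{-1,0}v$ is constant on the segment. We evaluate it at $s_0$, where $|\tau|=2M$.

There $T=T^\circ+O(|d|^\delta)$ by (5.1), and $v=d^\rho(c_dv^\circ+O(|d|^\delta))$ by Lemma 5.1. Also by (5.1), $e^{\eta\xi}\ell=c_d'\,d^\sigma\ell^\circ\,(1+O(x^\delta))$ on the segment, with a constant $c_d'$. Comparison with (5.2) at $x=|d|^{1/2}$ gives $c_dc_d'=c(\phi)+O(|d|^{\delta/2})$. Now apply Lemma 4.1. ∎

By (3.7), the amplitudes $A_m$ with $m\geq 2$ are $O(d^{-C}e^{-\omega_2\eta/d})$, and $\omega_2>p$. Propositions 3.3 and 5.2 therefore prove Theorem 2.2. ∎

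For a function $f(x)$ define
$$(\mathcal Jf)(s)=e^{x^2}f(x)+\overline{e^{z^2}f(z)},\qquad z=2\eta-\bar x .$$
This is holomorphic in $s$ and real for real $s$.

**Lemma 5.3.** *If $c_n=0$, then $c_n\ne0$ for $\gamma+\epsilon\,\mathcal J(e^{-Kx})$, provided $K$ is large and $\epsilon\neq0$ is small.*

*Proof.* Let $\phi_+\sim x^{1-\rho}$ solve (3.8). The number $c_n$ vanishes exactly when the Wronskian of $\phi_n$ and $\phi_+$ does, and then the two are proportional. On the real axis the perturbation $\dot\gamma=\mathcal J(e^{-Kx})$ is $O(e^{-K\eta})$. So are the variations of $\lambda_n$ and of the data of $\phi_n$ at $0$. Up to such terms, the $\epsilon$-derivative of the Wronskian is a nonzero multiple of
$$\int_0^\eta\gamma\,\dot\gamma\,\phi_+^2\,dx\sim b\,\Gamma(1+w)\,K^{-1-w}\ne0 .\qquad∎$$

## 6. Dependence of the amplitude on the curvature

From now on $b$ is a zero of $S_j$ with $\mathrm{Re}\,\mu>1$. Let $k_0=\lfloor\mathrm{Re}\,\mu\rfloor$. Choose $\delta_*<\min\{1,\mathrm{Re}\,w\}$ such that
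$$\nu:=\mathrm{Re}\,\mu+\delta-1\in(k_0-1,k_0)\qquad\text{for }0<\delta\le\delta_* .$$

Take $\gamma_*=\gamma^0+\mathcal J(b\,e^{-Kx}/x)$ with $K$ large, and correct it by Lemma 5.3 so that $c_n\ne0$. It satisfies (a3) with some small $\alpha_*$ and is as close to $\gamma^0$ on $\mathbb R$ as we wish. Let $\mathcal U_{\alpha,\delta}$ be a ball of small fixed radius around $\gamma_*$ in the norm
$$\|g\|_{\alpha,\delta}=\sup_{\mathcal D_{\alpha,\eta}}\frac{|g|}{\Delta^\delta G},\qquad \alpha_*/4\le\alpha\le\alpha_*,\quad\delta_*/2\le\delta\le\delta_* .$$
We choose the radius so that the preceding estimates and $c(\phi)\ne0$ hold on the ball of twice that radius.

Put $a(\xi)=e^{\eta\xi}A_1$ and $\Phi=\phi\,e^{ip\theta/2}$. By Proposition 5.2,
$$|a(\xi)|\le C_\varepsilon|\xi|^{-\nu-1}\qquad\text{for }|\arg\xi|\le\alpha-\varepsilon,\ |\xi|\ge\varepsilon^{-C}.\tag{6.1}$$
This also holds on a fixed half-line $[\xi_0,\infty)$. We define
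$$\mathcal LF(x)=\int_{\xi_0}^\infty F(\xi)\Big(e^{-\xi x}-\sum_{k<k_0}\frac{(-\xi x)^k}{k!}\Big)d\xi,\qquad \mathcal A(\gamma)=\mathcal La .$$

### 6.1 Function spaces

Let $\mathcal S_\beta=\{|\arg x|<\pi/2+\beta\}$. For $g$ holomorphic there and $\varsigma>0$, put
$$[g]_\varsigma^2=\sup_{h>0}\ \frac1\varsigma\int_{(\partial\mathcal S_\beta+h)\cap\{\varsigma\le|x|\le2\varsigma\}}|g|^2\,|dx| .$$
We say that $g$ has *order $\nu$* if $[g]_\varsigma\le C\varsigma^\nu$. This implies
$$|g(x)|\le C|x|^\nu\big(|x|/\mathrm{dist}(x,\partial\mathcal S_\beta)\big)^{1/2}.\tag{6.2}$$
We call $g$ *regular of order $\nu$* if moreover
$$[g(\cdot+h)-g]_\varsigma\le C\varsigma^\nu(h/\varsigma)^{1/3}\qquad\text{for }0<h<\varsigma/10 .$$
By Cauchy's estimates, this extra condition has to be checked only near $\partial\mathcal S_\beta$.

Fix a large $r$, on which all constants may depend. Unless stated otherwise, these conditions refer to $\varsigma\le6r$. We use two spaces.

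- $\mathcal X_\beta$ consists of the functions of order $\delta-1$ which extend to bounded holomorphic functions in $|x|>5r$. Its norm is the sum of the two bounds.
- $\mathcal Y_\beta$ consists of the holomorphic functions on $\mathcal S_\beta\cap\{|x|<2r\}$ with finite norm $\sup_{\varsigma\le r}\varsigma^{-\nu}[g]_\varsigma$.

Finally, let $D(\xi)=|\xi|\sin(\beta-|\arg\xi|)$. The next lemma is proved in Appendix B.

**Lemma 6.1.** *(i) Let $F$ be holomorphic where $D>R$, and let $|F|\le|\xi|^{-1}D^{-\nu}$ there and on $[\xi_0,\infty)$. Then $\mathcal LF$ extends to $\mathcal S_\beta$ and is regular of order $\nu$, with constant $Ce^{CR}$.*

*(ii) Let $\Theta\in C_c^\infty(\mathbb C)$ equal $1$ near $0$. Let $g$ be holomorphic in $\mathcal S_\beta$ near $\mathrm{supp}\,\Theta$, with an order in $(-1,0)$. Then*
$$\mathcal C_\Theta g=\Theta g-\frac1\pi\int_{\mathcal S_\beta}\frac{(g\,\bar\partial\Theta)(x')}{x-x'}\,d^2x'$$
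*is holomorphic in $\mathcal S_\beta$ and outside $\mathrm{supp}\,\Theta$. The integral is $\frac13$-Hölder continuous on $\mathbb C$, is $O(1/|x|)$ at infinity, and is holomorphic off $\mathrm{supp}\,\bar\partial\Theta$.*

*(iii) Consider a family of functions $g$, with $\beta$ in a compact interval, which is uniformly regular of order $\nu$ for $\varsigma\le3r/2$. Suppose that $[g]_\varsigma=o(\varsigma^\nu)$ uniformly as $\varsigma\to0$. Then the family can be approximated in $\mathcal Y_\beta$, to any prescribed accuracy, by polynomials with bounded degrees and coefficients. A function which also extends to a disc $|x|<r'$, $r'<r$, can at the same time be approximated uniformly on $|x|\le r'/2$.*

By (6.1) and part (i), $\mathcal A$ is a holomorphic map from $\mathcal U_{\beta+\varepsilon,\delta}$ to $\mathcal Y_\beta$, bounded by $C_\varepsilon$.

### 6.2 The derivative

For $f\in\mathcal X_\beta$, a dot denotes the derivative in the direction $\dot\gamma=\mathcal Jf$. Put $L(\gamma)f=\mathcal L\dot a$. This is real-linear in $f$. The next proposition shows that $L(\gamma)$ loses nothing in the angle $\beta$.

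**Proposition 6.2.** *Let $\gamma\in\mathcal U_{\alpha,\delta}$ and $\alpha_*/2\le\beta\le\alpha-2\varepsilon$, with $\varepsilon$ small. Then $L(\gamma):\mathcal X_\beta\to\mathcal Y_\beta$ has norm at most $C_\varepsilon$. Near $\partial\mathcal S_\beta$, the function*
$$L(\gamma)f-2\pi i\,q_j\,\Phi\,e^{x^2}f$$
*is regular of order $\nu$, with constant $C_\varepsilon\|f\|$.*

*Proof.* Let $\|f\|=1$. We shall prove that
$$\dot a(\xi)=B(\xi)+O\big(|\xi|^{-1}D^{-\nu}\big),\qquad B(\xi)=q_j\int_{\partial\mathcal S_\beta+h}e^{\xi x}\,\Phi\,\dot\gamma\,dx,\tag{6.3}$$
for $D\ge R=\varepsilon^{-C}$. The contour is oriented upwards, and $B$ does not depend on $h\in(0,\eta]$. On $[\xi_0,\infty)$ both $\dot a$ and $B$ are $O(\xi^{-\nu-1})$, by (6.1) with Cauchy's estimate and by the choice $h\sim1/\xi$, respectively.

*Step 1: variations at $s=0$.* Since $f$ is holomorphic for $|x|>5r$, the function $\dot\gamma$ is holomorphic and $O(G)$ in $\mathcal D_{\beta+\varepsilon,\eta/2}$ when $\varepsilon$ is small. Apply Section 3 in that domain, together with Cauchy's estimate in $\gamma$. It follows that $\dot a$ is holomorphic for $|\arg\xi|\le\beta$ and $|\xi|\geq R$. It also follows that $\dot\lambda$ and the scaled components of $\dot v(0)$ are bounded.

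By Proposition 5.2, which holds on a disc in $\lambda$, these two variations contribute $O(|\xi|^{-\nu-1})$ to $\dot a$. We may therefore keep $\lambda$ fixed and estimate $e^{\eta\xi}\dot T_{-1,0}v(0)$.

Put $Y=P^{-1}\dot P$ and $\widetilde{\mathsf M}=P^{-1}\dot{\mathsf M}P$. Then $Y=O(d)$ and $Y_{mm}=O(d^2)$, and
$$\dot T=TY^L-Y^RT,\qquad \partial_tY_{ml}=\Lambda_mY_{ml}-Y_{ml}\Lambda_l+\widetilde{\mathsf M}_{ml}\quad(m\ne l).$$
The matrix $\widetilde{\mathsf M}$ is also defined on $\mathcal D_{\beta,\eta-M|d|}$. By Lemma 3.1,
$$\widetilde{\mathsf M}=\dot\kappa\,\Pi\mathsf B+O\big(|d|^2\Delta^{-1}\dot\gamma^*\big),\qquad \dot\gamma^*(t)=\sup_{t'}e^{-|t-t'|}|\dot\gamma(t')| ,\tag{6.4}$$
where $t'$ runs over a line through $t$ in that domain. On $[0,s_0]$ we use horizontal lines, and get $\dot\gamma^*=O(x^{\delta-1})$.

*Step 2: transport to $s_0$.* Take $\ell$ on the right. Define a column $V^L$ and a row $V^R$ by
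$$\partial_tV^L=\Lambda^LV^L+\widetilde{\mathsf M}^L_{\cdot,0}\,v,\qquad V^L(0)=Y^L_{\cdot,0}\,v(0),$$
$$\partial_tV^R=-V^R\Lambda^R+\ell\,\widetilde{\mathsf M}^R_{-1,\cdot},\qquad V^R(0)=Y^R_{-1,\cdot}(0).$$
Because $T\widetilde{\mathsf M}^L=\widetilde{\mathsf M}^RT$, the quantity
$$I=\sum_m\ell\,T_{-1,m}V^L_m-\sum_lV^R_l\,T_{l0}\,v\tag{6.5}$$
is constant on $[0,s_0]$. At $0$ it equals $\dot T_{-1,0}v(0)$. We evaluate it at $s_0$, where $e^{\eta\xi}\ell=O(|d|^{\mathrm{Re}\,\sigma})$ and $v=O(|d|^{\mathrm{Re}\,\rho})$. The following terms contribute $O(|d|^{\nu+1})$ to $e^{\eta\xi}I$.

- *The terms $m>0$ and $l<-1$.* The homogeneous solutions for $V^L_m$ and $V_l^R/\ell$ decay exponentially in $\tau$ as one moves up the segment. Variation of constants gives $V^L_m(s_0)=O(|d|^{\mathrm{Re}\,\rho+\delta})$ and $(V^R_l/\ell)(s_0)=O(|d|^\delta)$.
- *The term $l=-1$.* Here $V^R_{-1}/\ell=O(1)$, and it multiplies $\ell\,T_{-1,0}v=A_1$. Use (6.1).
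- *The term $m=0$.* By (3.2) and (6.4), Lemma 5.1 applies to $V_0^L$. So $V^L_0(s_0)=d^\rho(O(1)\,v^\circ+O(|d|^\delta))$. Moreover $T_{-1,0}v^\circ=O(|d|^\delta)$, by (5.1), Lemma 4.1 and $S_j(b)=0$.

*Step 3: the remaining terms.* Let $\Gamma=\partial\mathcal S_\beta+x_0$, with left and right halves $\Gamma^L$ and $\Gamma^R$. On $\Gamma$ we have $|e^{\xi x}|\le C_\varepsilon e^{-cD|x|}$.

For $m<0$ one has $V_m^L=Y^L_{m0}v$ in $\mathcal D_{\beta+\varepsilon,\eta/2}$, where $Y^L$ is bounded. Along the ray from $s=0$ parallel to $\Gamma^L$, the homogeneous solution grows faster than $v$ once $D\ge R$. So $V_m^L$ is given by the variation-of-constants integral from infinity. By Cauchy's theorem, $V^L_m(s_0)$ is that integral taken along $\Gamma^L$. In the same way, $V_l^R(s_0)$ for $l\ge0$ is an integral along $\Gamma^R$.

In particular $V_m^L$ and $V_l^R/\ell$ are $O(|d|^{-C})$ at $s_0$. For $m<-1$ and $l>0$ they are multiplied by blocks of $T(s_0)$ which are exponentially small by (3.7). Only $m=-1$ and $l=0$ remain, and they give
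$$\int_{\Gamma^L}\ell^L\,\widetilde{\mathsf M}^L_{-1,0}\,v\,dt+\int_{\Gamma^R}\ell\,\widetilde{\mathsf M}^R_{-1,0}\,\tilde v\,dt .$$
Here $\ell^L=\ell\,T_{-1,-1}$ and $\tilde v=T_{00}v$ are continued as solutions of the left and right block equations.

Insert (3.2), (5.2) and (6.4). After multiplication by $e^{\eta\xi}$, the main term is $B(\xi)$. The error is at most
$$C_\varepsilon|d|\int_\Gamma e^{-cD|x|}\,\Delta^{\mathrm{Re}\,\mu-1}\,\dot\gamma^*\,|dx| ,$$
where $\dot\gamma^*$ is computed along the lines containing $\Gamma^L$ and $\Gamma^R$. Apply the mean value inequality on discs of radius $|d|$. It shows that the integral of $\dot\gamma^*$ over the part of $\Gamma$ where $|x|\sim\varsigma$ is $O(\varsigma^\delta)$ for $\varsigma\le1$, and $O(\varsigma)$ otherwise. As $\nu>0$, the dyadic sum is $O(|d|D^{-\nu})$. This proves (6.3).

*Step 4: Laplace transform.* Lemma 6.1(i) handles the remainder in (6.3). Up to a polynomial,
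$$\mathcal LB(x)=q_j\int_{\partial\mathcal S_\beta+h}\frac{e^{\xi_0(x'-x)}}{x-x'}\,(\Phi\dot\gamma)(x')\,dx' .$$
This is holomorphic in $\mathcal S_\beta$ and locally bounded away from its boundary. For $x$ near the boundary, move the contour to $h=\eta$. We get $\mathcal LB=2\pi iq_j\Phi\dot\gamma+g$, where $g$ is holomorphic in a neighbourhood of $\partial\mathcal S_\beta$, including $0$.

On the positive axis both $\mathcal LB$ and $\Phi\dot\gamma$ are $O(x^\nu)$, so $g=O(|x|^{k_0})$. Finally, the second summand of $\mathcal Jf$ is holomorphic near $\partial\mathcal S_\beta$, so its product with $\Phi$ is regular. ∎

### 6.3 The model at the singularity

Now let $\gamma\in\mathcal U_{\alpha,\delta_0}$ and $\delta<\delta_0$. Let $d\to0+$, and let $f_d$ be bounded in $\mathcal X_\beta$ with $d^{1-\delta}f_d(d\tau)\to k(\tau)$ locally uniformly. We claim that
$$d^{-\mu-\delta}\,\dot a\longrightarrow\mathcal F(k),\tag{6.6}$$
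where $\mathcal F$ is a linear functional given by a formula which does not involve $\delta$.

For real $d$ we may run the preceding proof with a fixed smaller angle. Since $\delta_0>\delta$, the terms of Step 1 and the term $l=-1$ disappear in the limit. So does the part of $V_0^L(s_0)$ along $v^\circ$. The exponentially small terms disappear too.

Every other term of (6.5) is an integral, in the variable $\tau$, along the segment or along $\Gamma$. By (5.1) and Lemma 3.1, its normalized integrand converges to the one built from the objects $\circ$ and the direction $k$. The integrands are dominated by exponentially decaying functions. The one exception is the $\hat v^1$-coefficient of $V_0^L$, where the majorant is $\tau^{\delta-\mathrm{Re}\,w-1}$. Dominated convergence gives (6.6). The formula also shows that $\mathcal F$ is continuous under bounded, locally uniform convergence, and that $\mathcal F(\tau^{z-1})$ is holomorphic in $z$.

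Let $\mathcal X^\infty_\beta$ be the space of functions on $\mathcal S_\beta$ which have order $\delta-1$ for all $\varsigma>0$. For $f$ in it and $x>0$ define
$$L_0f(x)=\int_0^\infty d^{\,\mu}\,\mathcal F\big(d\,f(d\,\cdot)\big)\Big(e^{-\xi x}-\sum_{k<k_0}\frac{(-\xi x)^k}{k!}\Big)d\xi,\qquad d=p/\xi .$$
Suppose that $\varsigma_i\to0$, $\beta_i\to\beta$, the $f_i$ are bounded in $\mathcal X_{\beta_i}$, and $\varsigma_i^{1-\delta}f_i(\varsigma_ix)\to f(x)$ locally uniformly. Then (6.6), dominated convergence and Vitali's theorem give
$$\varsigma_i^{1-\mu-\delta}\,\big(L(\gamma)f_i\big)(\varsigma_ix)\longrightarrow L_0f(x)\quad\text{locally uniformly in }\mathcal S_\beta .\tag{6.7}$$
Every $f\in\mathcal X_\beta^\infty$ is such a limit, by Lemma 6.1(ii). Passing to the limit in Proposition 6.2, we obtain
$$L_0=c_0\,x^\mu(1+\mathcal K),\qquad c_0=2\pi iq_j\,c(\phi)\ne0,$$
where $\mathcal Kf$ is regular of order $\delta-1$ for all $\varsigma>0$.

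**Lemma 6.3.** *There are $\delta<\delta_0$ arbitrarily close to $\delta_0$ for which $L_0$ has a right inverse, bounded from the functions of order $\nu$ for all $\varsigma>0$ into $\mathcal X^\infty_\beta$. The bound is uniform for $\beta$ in compact subsets of $(\alpha_*/2,\alpha)$.*

*Proof.* By scaling, $\mathcal Kx^{z-1}=m(z)x^{z-1}$, with $m$ holomorphic for $\delta_*/2<\mathrm{Re}\,z<\delta_0$. Let $f=x^{z-1}$, with $|\mathrm{Im}\,z|$ large, and let $h=1/|z|$. Then $|f(x+h)-f(x)|\ge c|f(x)|$ for $1\le|x|\le2$. The regularity of $\mathcal Kf$ therefore gives $m(z)=O(|z|^{-1/3})$, locally uniformly in $\mathrm{Re}\,z$.

So $1+m$ has finitely many zeros in each closed substrip. Choose $\delta$ such that none lies on $\mathrm{Re}\,z=\delta$. The function $m^4/(1+m)$ is holomorphic near that line and is $O(|z|^{-4/3})$. It is thus the Mellin multiplier of an average of dilations with integrable kernel. This average $\mathcal K'$ is bounded on $\mathcal X_\beta^\infty$.

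The operator $1-\mathcal K+\mathcal K^2-\mathcal K^3+\mathcal K'$ is a right inverse of $1+\mathcal K$ on the powers $x^{z-1}$, $\mathrm{Re}\,z=\delta$. Any $f\in\mathcal X^\infty_\beta$ is a bounded, locally uniform limit of norm convergent superpositions of such powers: multiply by $e^{-\epsilon\log^2x}$ and then convolve with a Gaussian in $\log x$. Hence the identity holds on the whole space. ∎

## 7. Proof of Theorem 2.4

### 7.1 Solving the linearized equation

Fix a real $\gamma_1\in\mathcal U_{\alpha,\delta_0}$, and choose $\delta$ by Lemma 6.3. Since $c(\phi)\ne0$, the zeros of $\phi$ do not accumulate at $x=0$. So there is a compact interval $I\subset(\alpha_*/2,\alpha)$, as close to $\alpha$ as we wish, such that $\Phi$ has no zero on $\partial\mathcal S_\beta\cap\{0<|x|\le5r\}$ for $\beta\in I$.

Call a function in $\mathcal Y_\beta$ *harmless* if it extends to a bounded holomorphic function on the disc $|x|<r$. We write $|\cdot|_\infty$ for its supremum there.

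**Proposition 7.1.** *For $\beta\in I$ and $g\in\mathcal Y_\beta$ there are $f\in\mathcal X_\beta$ and a harmless $\Psi$ such that*
$$L(\gamma_1)f=g+\Psi,\qquad \|f\|+|\Psi|_\infty\le C\|g\|,$$
*with $C$ independent of $\beta$. The same holds for every operator sufficiently close to $L(\gamma_1)$ in norm.*

*Proof.* It suffices to solve the equation up to an error of norm $\frac14\|g\|$, and then to iterate. Let $\|g\|=1$.

Take $\Theta=1$ on $|x|\le r$, supported in $|x|<3r/2$, and put $\tilde g=x^{k_0}\mathcal C_\Theta(x^{-k_0}g)$. Then $\tilde g$ has order $\nu$ for all $\varsigma>0$, and $\tilde g-g$ is harmless. By Lemma 6.3, solve $L_0f_0=\tilde g$.

Next take $\Theta'=1$ near $\bigcup_{\beta\in I}\partial\mathcal S_\beta\cap\{|x|\le4r\}$. Choose its support in $|x|<5r$ and so close to that set that it avoids the zeros of $\Phi$ and the real $s$-axis. Put
$$f=\mathcal C_{\Theta'}\Big(\frac{c(\phi)\,x^\mu}{\Phi\,e^{x^2}}\,f_0\Big)\in\mathcal X_\beta .$$
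By Proposition 6.2, $L(\gamma_1)f-c_0x^\mu f_0$ is regular for $\varsigma\le3r/2$. So is $c_0x^\mu f_0-\tilde g=-c_0x^\mu\mathcal Kf_0$. Hence $e=L(\gamma_1)f-\tilde g$ is regular of order $\nu$, uniformly in $g$ and $\beta$.

We claim that $[e]_\varsigma=o(\varsigma^\nu)$ uniformly. Take any sequences $g_i$, $\beta_i\to\beta$ and $\varsigma_i\to0$. Along a subsequence, the rescalings of $f_{0,i}$ converge locally uniformly. The rescalings of $f_i$ have the same limit, because the fraction in the definition of $f$ tends to $1$ at $0$. By (6.7) and the continuity of $L_0$, the rescalings of $e_i$ tend to $0$ locally uniformly. Uniform regularity turns this into convergence in $[\,\cdot\,]_1$, which proves the claim.

By Lemma 6.1(iii), $e$ lies within $\frac14$ of a polynomial from a bounded family. Take $\Psi$ to be $\tilde g-g$ plus that polynomial. ∎

### 7.2 Newton's method

**Proposition 7.2.** *Let $\gamma_1\in\mathcal U_{\alpha,\delta_0}$ be real, with $\alpha>\alpha_*/2$ and $\delta_0>\delta_*/2$, and let $r$ be large. There are $\beta<\alpha$ and $\delta<\delta_0$, arbitrarily close to these values, and a real $\gamma$ with $\|\gamma-\gamma_1\|_{\beta,\delta}$ arbitrarily small, such that $\mathcal A(\gamma)$ is holomorphic in $|x|<r$. If $\mathcal A(\gamma_1)$ is holomorphic in $|x|<r'$, $r'<r$, then $\mathcal A(\gamma)-\mathcal A(\gamma_1)$ can also be made arbitrarily small on $|x|\le r'/2$.*

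*Proof.* Let $\beta_1=\max I$, $\varepsilon_i=c\,i^{-2}$ and $\beta_{i+1}=\beta_i-3\varepsilon_i$, with $c$ so small that all $\beta_i$ lie in $I$.

The function $\mathcal A(\gamma_1)$ is regular of order $\nu+\delta_0-\delta>\nu$. By Lemma 6.1(iii) we can write $\mathcal A(\gamma_1)=\Psi_1+g_1$, where $\Psi_1$ is a polynomial and $\|g_1\|_{\mathcal Y_{\beta_1}}$ is as small as we please. When $r'$ is given, we also make $\Psi_1$ close to $\mathcal A(\gamma_1)$ on $|x|\le r'/2$.

Suppose that $\mathcal A(\gamma_i)=\Psi_i+g_i$, with $\Psi_i$ harmless and $g_i\in\mathcal Y_{\beta_i}$. Solve
$$L(\gamma_i)f_i=-g_i+\Psi_i',\qquad f_i\in\mathcal X_{\beta_i},$$
by Proposition 7.1, and put $\gamma_{i+1}=\gamma_i+\mathcal Jf_i$ and $\Psi_{i+1}=\Psi_i+\Psi_i'$. By (6.2),
$$\|\gamma_{i+1}-\gamma_i\|_{\beta_i-\varepsilon_i,\delta}\le C\varepsilon_i^{-1/2}\|g_i\| .$$
The new error $g_{i+1}$ is the second order Taylor remainder of $\mathcal A$. Apply Cauchy's estimates on the complex line through $\gamma_i$ and $\gamma_{i+1}$, using (6.1) and Proposition 6.2. For all $\beta\le\beta_{i+1}$ in $I$ they give
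$$\|g_{i+1}\|_{\mathcal Y_{\beta_{i+1}}}\le C_{\varepsilon_i}\|g_i\|^2,\qquad \|L(\gamma_{i+1})-L(\gamma_i)\|_{\mathcal X_\beta\to\mathcal Y_\beta}\le C_{\varepsilon_i}\|g_i\| .$$

Since $\log C_{\varepsilon_i}$ grows only polynomially, $\sum2^{-i}\log C_{\varepsilon_i}<\infty$. Hence $\|g_i\|\le(C\|g_1\|)^{2^{i-1}}$, and $\sum C_{\varepsilon_i}\|g_i\|$ is as small as we please. By induction, all $\gamma_i$ stay in the ball and Proposition 7.1 applies at every step.

The $\gamma_i$ converge to a real $\gamma$, and the $\Psi_i$ converge uniformly on $|x|<r$. Their limit is $\mathcal A(\gamma)$, and it is close to $\Psi_1$. ∎

### 7.3 End of the proof

Start from $\gamma_*$ and apply Proposition 7.2 repeatedly, with radii $r_i\to\infty$. Keep the angles above $\alpha_*/2$ and the exponents above $\delta_*/2$. Choose the changes of $\gamma$ to have a small sum. At step $i+1$, change $\mathcal A$ by less than $2^{-i}$ on $|x|\le r_i/2$.

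The limit $\gamma$ is real and satisfies (a3) with the same $b\ne0$. It is close to $\gamma^0$ on $\mathbb R$. Its tangent directions therefore still lie in an arc shorter than $\pi$, and (a0) holds for small $d$. Moreover $\mathcal A(\gamma)$ is entire.

For large $R$, the function $\hat a(x)=\int_R^\infty a(\xi)e^{-\xi x}d\xi$ differs from $\mathcal A(\gamma)$ by an entire function, so it is entire too. By (6.1) and rotation of the contour, $|\hat a(x)|\le Ce^{-R\,\mathrm{Re}\,x}/|x|$ in $\mathcal S_\beta$ for some $\beta>0$.

For $\xi>R+1$ we may thus bend the contour in the Laplace inversion formula onto $\partial\mathcal S_\beta$. We then replace its part in $\mathrm{Re}\,x>-K$ by a vertical segment. This gives $a(\xi)=O(e^{-K\xi})$ for every $K$, and so
$$A_1=O(e^{-K/d})\qquad\text{for every }K .$$

If $j=2$ there is no other amplitude. If $j\ge3$, the others are $O(d^{-C}e^{-2\pi\eta\sqrt{j-1}/d})$ by (3.7). In both cases Proposition 3.3 completes the proof. ∎

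## A. Proof of Lemmas 3.1 and 3.2

*Lemma 3.1.* Parametrize a line through $t$ as $t+z\varsigma$, $\varsigma\in\mathbb R$, with $|z|$ close to $1$ and $|\arg z|\le2\alpha$. For $a\in[1,2]$, let $\mathcal W_a$ consist of the functions $U$ with
$$e^{-a|\varsigma|}U\in L^2(\mathcal H_1)\cap H^1(\mathcal H_0)\subset C(\mathcal H_{1/2}).$$

If $\alpha$ is small, the eigenvalues of $z\mathsf A$ on $\mathrm{Ran}\,\Pi$ have real parts of modulus less than $\frac12$. On the $k$-th mode, $k>j$, their real parts have modulus at least $\max\{3,ck\}$. Apply Young's inequality mode by mode. It shows that
$$U\mapsto\big(\partial_\varsigma U-z\mathsf AU,\ \Pi U(0)\big)$$
is an isomorphism from $\mathcal W_a$ onto $e^{a|\varsigma|}L^2(\mathcal H_0)\times\mathrm{Ran}\,\Pi$. This remains true after the small perturbation $z\kappa\mathsf B$ is added.

So each $\mathbf u\in\mathrm{Ran}\,\Pi$ determines a unique solution in $\mathcal W_2$ with $\Pi U(0)=\mathbf u$, and that solution lies in $\mathcal W_1$. Define $Z$ by $U(0)=(1+Z)\mathbf u$. The Neumann series shows that $Z$ is holomorphic in $\kappa$, $\mathcal E$, $t$ and $z$.

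The difference of two such solutions has forcing $z(\kappa-\tilde\kappa)\mathsf B\tilde U$ with $\tilde U\in\mathcal W_1$. Estimating it in $\mathcal W_2$ gives the Lipschitz bound.

By uniqueness, $Z$ does not depend on $|z|$. Being holomorphic in $z$, it does not depend on the line at all; the extreme directions follow by continuity. The spaces $\mathcal W_a$ are translation invariant, so $U=(1+Z)\Pi U$ at every point of the line. This gives (3.3). The converse follows from uniqueness for (3.3). ∎

*Lemma 3.2.* Write $\mathsf M=\mathsf A+\mathsf R$. The equation $\partial_tP=\mathsf MP-P\Lambda$ is equivalent to
$$\Lambda=\mathsf A+(\mathsf RP)_{\rm diag},\qquad \partial_tX=[\mathsf A,X]+\mathsf F,\qquad \mathsf F=(\mathsf RP)_{\rm off}-X(\mathsf RP)_{\rm diag}.$$
Bounded solutions of this system are the solutions of
$$X_{ml}(t)=\int_\infty^te^{(t-t')\mathsf A_m}\,\mathsf F_{ml}(t')\,e^{-(t-t')\mathsf A_l}\,dt' .$$
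The integral runs along a ray in the given half of $\mathcal D'$. The ray is parallel to the upper boundary if $m<l$ and to the lower boundary if $m>l$.

For $|\mathcal E-\pi^2j^2|\le c\varepsilon^2$ the kernel is $O((1+|t-t'|)e^{-c\varepsilon|t-t'|})$. The integral operator therefore has norm at most $C\varepsilon^{-C}$ in the supremum norm. The same holds with the weight $(1+|t-t_0|)^{-3}$, uniformly in $t_0$.

If $M$ is a large enough power of $1/\varepsilon$, the equation is a contraction on a small ball of bounded holomorphic functions, in all these norms. This gives existence, uniqueness, holomorphic dependence and (3.4). The form of $\Lambda_m$ follows from (3.2). ∎

## B. Proof of Lemma 6.1

(i) For $|x|\sim\varsigma$ put $R'=\max\{CR,1/\varsigma\}$. Two parts of $\mathcal LF$ are entire: the integral over $[\xi_0,R']$, and the polynomial part of the integral over $[R',\infty)$. Since $k_0-1<\nu<k_0$, they are $O(e^{CR}\varsigma^\nu)$ on $|x|\le4\varsigma$.

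There remains $g(x)=\int_{R'}^\infty Fe^{-\xi x}d\xi$. On the line $x\in h+ie^{\pm i\beta}\mathbb R$, rotate the contour to $\xi=R'+ke^{\mp i\beta}$, $k>0$. There $D=R'\sin\beta$, and the integral is $e^{-R'x}$ times a Fourier transform in $k$. On the part $|x|\le4\varsigma$ of the line, Plancherel's theorem gives
$$\|g\|^2_{L^2}\le Ce^{CR}\varsigma^{2\nu+1},\qquad \|g'\|^2_{L^2}\le Ce^{CR}\varsigma^{2\nu}h^{-1}.$$
Integrating the second bound in $h$ proves regularity, even with exponent $\frac12$.

(ii) By (6.2) and the definition of $[g]_\varsigma$, the function $g\bar\partial\Theta$, extended by zero, belongs to $L^3$ and has compact support. Its Cauchy transform is therefore $\frac13$-Hölder continuous. The remaining assertions follow from $\bar\partial(\pi x)^{-1}=\delta_0$.

(iii) Put $g_h(x)=x^{k_0}(x+h)^{-k_0}g(x+h)$. For $\varsigma\le h^{1/2}$, both $[g]_\varsigma$ and $[g_h]_\varsigma$ are $o(\varsigma^\nu)$ as $h\to0$, because $\nu<k_0$. For $\varsigma\ge h^{1/2}$, regularity gives $[g_h-g]_\varsigma=O(h^{1/6}\varsigma^\nu)$. So $g_h\to g$ in $\mathcal Y_\beta$, uniformly over the family.

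For fixed $h$, the functions $x^{-k_0}g_h$ are uniformly bounded and holomorphic in neighbourhoods of fixed size of $\overline{\mathcal S_\beta}\cap\{|x|\le2r\}$. These compact sets have connected complements. By Montel's and Runge's theorems, finitely many polynomials approximate all these functions to the required accuracy. Multiply them by $x^{k_0}$.

For the last assertion, note that $x^{-k_0}g$ is holomorphic in $|x|<r'$, and add the disc $|x|\le r'/2$ to the compact set. ∎
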